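\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Shortest paths and the Whitney polynomial]
{Shortest paths and the Whitney polynomial of a hypermap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using only the fact that a transposition splits a cycle or merges two
cycles, we prove the formula of Cori and Hetyei relating the Whitney
polynomial of a planar hypermap to the circuit partitions of its medial
map. The same method gives short proofs of their duality theorem and of
their deletion-contraction formula.
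\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Martin~\cite{Martin}, the diagonal of the Tutte
polynomial of a plane graph counts the circuit partitions of its
directed medial graph. Cori and Hetyei~\cite{CH} defined a Whitney
polynomial $R(\sigma,\alpha;u,v)$ for hypermaps and extended this
theorem to every collection of hypermaps of genus zero, in the form
$$
j(M(\sigma,\alpha);x)=x^{\kappa(\sigma,\alpha)}R(\sigma,\alpha;x,x).
$$
This identity~\cite[Theorem~3.8]{CH} is the main result announced in
their abstract. They also proved two structural results, a
deletion-contraction formula~\cite[Theorem~2.8]{CH} and a planar duality
theorem~\cite[Theorem~2.18]{CH}. We know of no other proofs of these
statements: the sequel~\cite{CH-short} quotes the recurrence, and the
analogous results in~\cite{EMN} concern a different polynomial.

This note proves all three theorems in full generality by counting
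cycles. The original proof of the identity above is brief, but it relies
on two facts that are asserted without proof: refining the hyperedges
preserves planarity, and refinements correspond bijectively to the
coherent matchings of the medial map. To read these facts off a drawing,
one needs the topological meaning of the genus~\cite{Jacques} and the
description of refinements by noncrossing partitions~\cite{Cori}. We
need neither. The first fact follows by adding two instances of one
elementary inequality, and the second by multiplying two permutations.
The largest saving in length is in the deletion-contraction formula,
where one computation replaces a lemma on noncrossing partitions and
three separately argued cases.

Our tool is the description of refinements as the permutations on the
shortest paths of a Cayley graph. For a single cycle this is due to
Biane~\cite{Biane}, and a version for several cycles appears
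in~\cite[Section~1]{CH-trees}. Hall~\cite{Hall} used the same graph to
study noncrossing matchings. Our Lemma~\ref{lem:height} restates the
known effect of a transposition on the genus
(see~\cite[Section~3]{CH-trees}), and it also follows from the triangle
inequality for partitioned permutations~\cite{CMSS}. The bijections
underlying the three theorems, and the identification of circuits with
faces, are those of~\cite{CH}. Our contribution is the way they are
verified. None of the results just cited is assumed below.

The definitions are collected in the Preliminaries.
Section~\ref{sec:paths} contains our only lemma and two consequences of
it. We prove the main theorem in Section~\ref{sec:medial}, and the two
structural theorems in Section~\ref{sec:structure}.

\section{Preliminaries}

\subsection{Hypermaps and their Whitney polynomial}

We multiply permutations from right to left. We write $z(\pi)$ for the
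number of cycles of $\pi$, and $\kappa(\pi_1,\ldots,\pi_r)$ for the
number of orbits of the group generated by $\pi_1,\ldots,\pi_r$. A pair
$(\sigma,\alpha)$ of permutations of the same $n$ points is a {\em
collection of hypermaps}. Its {\em components} are the orbits of
$\langle\sigma,\alpha\rangle$, and its {\em genus} is defined by
\begin{equation}
\label{eq:genus}
2g(\sigma,\alpha)
=n+2\kappa(\sigma,\alpha)-z(\sigma)-z(\alpha)-z(\alpha^{-1}\sigma).
\end{equation}
Each term on the right is additive over the components, hence so is the
genus.

We call $\beta$ a {\em refinement} of $\alpha$, and write
$\beta\leq\alpha$, if $\beta$ preserves the point set of each cycle
$\alpha_i$ of $\alpha$ and its restriction $\beta_i$ to that set
satisfies $g(\alpha_i,\beta_i)=0$. The {\em Whitney polynomial}
of~\cite{CH} is
\begin{equation}
\label{eq:R}
R(\sigma,\alpha;u,v)=\sum_{\beta\leq\alpha}
u^{\kappa(\sigma,\beta)-\kappa(\sigma,\alpha)}\,
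v^{\kappa(\sigma,\beta)+n-z(\beta)-z(\sigma)}.
\end{equation}

\subsection{Medial maps and circuit partitions}

The {\em medial map} $M(\sigma,\alpha)$ (a collection of maps if there
are several components) has two points $i^-$ and $i^+$ for each point
$i$. Its vertices are the cycles of the permutation $\sigma'$ given by
$$
\sigma'(i^-)=i^+,\qquad \sigma'(i^+)=\alpha(i)^-,
$$
and for each $i$ it has an edge directed from $i^+$ to $\sigma(i)^-$.

As in~\cite[Section~3]{CH}, a {\em coherent matching} is an involution
$\mu\leq\sigma'$ that exchanges the positive and the negative points.
It partitions the edges into circuits: after arriving at a negative
point $p$, we leave on the edge that starts at $\mu(p)$. These
partitions are the {\em noncrossing Eulerian states} (see
Remark~\ref{rem:crossing}). The {\em noncrossing circuit partition
polynomial} $j(M(\sigma,\alpha);x)$ is the sum of $x^{c(\mu)}$ over all
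coherent matchings $\mu$, where $c(\mu)$ is the number of circuits.

\subsection{The distance between two permutations}

Multiplying $\pi$ by a transposition $(a,b)$ splits a cycle in two if
$a$ and $b$ lie on the same cycle of $\pi$, and merges their cycles
otherwise. Hence
$$
\ell(\pi)=n-z(\pi)
$$
is the least number of transpositions whose product is $\pi$, and
$$
d(\pi,\rho)=\ell(\pi^{-1}\rho)
$$
is the distance in the graph that joins $\pi$ to $\pi\tau$ for every
transposition $\tau$. It is invariant under multiplication on the left.
Similarly, adding $(a,b)$ to the generators of a group changes no orbit
if $a$ and $b$ lie in the same orbit, and merges their orbits otherwise.

\section{Refinements and shortest paths}
\label{sec:paths}

\begin{definition}
For a fixed permutation $\sigma$, the {\em height} of $\pi$ is
$$
h(\pi)=2\kappa(\sigma,\pi)-z(\pi^{-1}\sigma).
$$
For any two permutations $\alpha$ and $\beta$ of the same set, the {\em
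excess} is
$$
e(\alpha,\beta)=\ell(\beta)+d(\beta,\alpha)-\ell(\alpha).
$$
\end{definition}

Thus $e(\alpha,\beta)=0$ says that $\beta$ lies on a shortest path from
the identity $\id$ to $\alpha$.

\begin{lemma}
\label{lem:height}
All permutations $\pi$ and $\rho$ satisfy
$|h(\pi)-h(\rho)|\leq d(\pi,\rho)$.
\end{lemma}
\begin{proof}
It is enough to treat $\rho=\pi\tau$ for a transposition $\tau=(a,b)$.
Then $\rho^{-1}\sigma=\tau\pi^{-1}\sigma$. Exchanging $\pi$ and $\rho$
if necessary, we may assume that $a$ and $b$ lie on the same cycle of
$\pi^{-1}\sigma$. In that case
$$
z(\rho^{-1}\sigma)=z(\pi^{-1}\sigma)+1\quad\mbox{and}\quad
\kappa(\sigma,\pi)=\kappa(\sigma,\pi,\tau)=\kappa(\sigma,\rho,\tau).
$$
So $\kappa(\sigma,\rho)-\kappa(\sigma,\pi)$ is $0$ or $1$, and
$h(\rho)-h(\pi)=\pm1$.
\end{proof}

Since $h(\id)=z(\sigma)$, we may rewrite~\eqref{eq:genus} as
\begin{equation}
\label{eq:gh}
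2g(\sigma,\alpha)=\ell(\alpha)-\bigl(h(\id)-h(\alpha)\bigr).
\end{equation}
In particular, the lemma shows that the genus is never negative.

\begin{corollary}
\label{cor:excess}
We have $\beta\leq\alpha$ if and only if $e(\alpha,\beta)=0$.
\end{corollary}
\begin{proof}
Equation~\eqref{eq:genus} gives
$$
e(\alpha,\beta)=2\bigl(z(\alpha)-\kappa(\alpha,\beta)\bigr)
+2g(\alpha,\beta),
$$
a sum of two nonnegative terms. The first vanishes exactly when $\beta$
preserves the point set of each cycle of $\alpha$. The second vanishes
exactly when each component of $(\alpha,\beta)$ has genus zero.
\end{proof}

\begin{corollary}
\label{cor:tight}
If $g(\sigma,\alpha)=0$ and $\beta\leq\alpha$, then
$$
h(\id)-h(\beta)=\ell(\beta)\quad\mbox{and}\quad
h(\beta)-h(\alpha)=d(\beta,\alpha).
$$
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:height}, each left side is at most the corresponding
right side. The left sides add up to $\ell(\alpha)$ by~\eqref{eq:gh},
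and so do the right sides by Corollary~\ref{cor:excess}.
\end{proof}

\section{Circuit partitions of the medial map}
\label{sec:medial}

\begin{theorem}[Cori--Hetyei]
\label{thm:main}
Every collection of hypermaps $(\sigma,\alpha)$ of genus zero satisfies
$$
j(M(\sigma,\alpha);x)=x^{\kappa(\sigma,\alpha)}R(\sigma,\alpha;x,x).
$$
\end{theorem}
\begin{proof}
Each involution $\mu$ exchanging the positive and the negative points
has the form $i^+\leftrightarrow\beta(i)^-$ for a unique permutation
$\beta$, and every $\beta$ occurs. We have
$$
\mu\sigma'(i^-)=\beta(i)^-\quad\mbox{and}\quad
\mu\sigma'(i^+)=(\beta^{-1}\alpha(i))^+,
$$
so $d(\mu,\sigma')=\ell(\beta)+d(\beta,\alpha)$. On the $2n$ signed
points we also have $\ell(\mu)=n$ and $\ell(\sigma')=n+\ell(\alpha)$.
Therefore $e(\sigma',\mu)=e(\alpha,\beta)$, and by
Corollary~\ref{cor:excess} the matching $\mu$ is coherent if and only if
$\beta\leq\alpha$.

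In the circuits of such a matching, the edge starting at $i^+$ is
followed by the edge starting at $(\beta^{-1}\sigma(i))^+$. By
Corollary~\ref{cor:tight}, the number of circuits is thus
$$
z(\beta^{-1}\sigma)=2\kappa(\sigma,\beta)-h(\beta)
=2\kappa(\sigma,\beta)+\ell(\beta)-z(\sigma).
$$
By~\eqref{eq:R}, this is the degree of the term of $\beta$ in
$x^{\kappa(\sigma,\alpha)}R(\sigma,\alpha;x,x)$.
\end{proof}

\begin{example}
Let $\sigma=(1,3)(2)$ and $\alpha=(1,2,3)$. The refinements $\id$,
$(1,2)$, $(2,3)$, $(1,3)$, $\alpha$ have heights $2,1,1,1,0$ and
contribute $u,1,1,uv,v$ to the Whitney polynomial. Their matchings have
$2,1,1,3,2$ circuits, so both sides of the identity equal
$x^3+2x^2+2x$.
\end{example}

\begin{remark}
\label{rem:crossing}
Coherence may also be stated pictorially: matched points lie on the same
vertex, and no two pairs cross in its cyclic order. Let us check that
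this is the same condition, so that Theorem~\ref{thm:main} is proved for
either definition.

The equation $e(\sigma',\mu)=0$ says that $z(\mu\sigma')=z(\sigma')+n$.
In other words, when we multiply $\sigma'$ by the $n$ commuting
transpositions of $\mu$ one at a time, in any order, every step splits a
cycle. A split has the form
$$
(a,b)(a,p_1,\ldots,p_r,b,q_1,\ldots,q_s)
=(a,p_1,\ldots,p_r)(b,q_1,\ldots,q_s).
$$
If we start with a pair joining two vertices, or with two crossing
pairs, then a merge occurs. If there are no such pairs, then the first
step is a split, after which the remaining pairs still lie within cycles
and do not cross. By induction every step is then a split.
\end{remark}

\section{Duality and the deletion-contraction formula}
\label{sec:structure}

The proof of Theorem~\ref{thm:main} used a substitution that preserves
the excess. The two structural theorems follow in the same way.

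\begin{theorem}[Cori--Hetyei]
\label{thm:dual}
If $g(\sigma,\alpha)=0$, then
$$
R(\sigma,\alpha;u,v)=R(\alpha^{-1}\sigma,\alpha^{-1};v,u).
$$
\end{theorem}
\begin{proof}
The exponents of $u$ and $v$ in~\eqref{eq:R} are
$\kappa(\sigma,\beta)-\kappa(\sigma,\alpha)$ and
$\kappa(\sigma,\beta)-\kappa(\sigma,\id)+\ell(\beta)$. Since
$2\kappa(\sigma,\pi)=h(\pi)+n-d(\pi,\sigma)$, Corollary~\ref{cor:tight}
turns them into
\begin{equation}
\label{eq:exponents}
\frac{d(\alpha,\beta)+d(\alpha,\sigma)-d(\beta,\sigma)}{2}
\quad\mbox{and}\quad
\frac{d(\id,\beta)+d(\id,\sigma)-d(\beta,\sigma)}{2}.
\end{equation}
These formulas also apply to the dual $(\alpha^{-1}\sigma,\alpha^{-1})$,
which has genus zero by~\eqref{eq:genus}. Left multiplication by
$\alpha^{-1}$ preserves distances and sends $\id,\alpha,\sigma$ to
$\alpha^{-1},\id,\alpha^{-1}\sigma$, in this order. Hence it maps the
refinements of $\alpha$ onto those of $\alpha^{-1}$, by
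Corollary~\ref{cor:excess}, and it exchanges the two exponents.
\end{proof}

The expressions~\eqref{eq:exponents}, written with cycle counts, also
occur in the original proof.

For the recurrence, let $H=(\sigma,\alpha)$ have arbitrary genus, and
suppose that $\alpha$ has the cycle $(1,2,\ldots,m)$ with $m\geq2$. For
$1\leq k\leq m$, Cori and Hetyei define $\phi_k(H)=(\sigma_k,\alpha_k)$
as follows. If $1$ and $k$ lie on different cycles of $\sigma$ then
$\sigma_k=(1,k)\sigma$, and otherwise $\sigma_k=\sigma$. To get
$\alpha_k$, break the chosen cycle of $\alpha$ into $(1)(2,\ldots,m)$
when $k\leq2$, and into $(1)(2,\ldots,k-1)(k,\ldots,m)$ when $k\geq3$.
Set $\varepsilon_k=1$ if $k\neq1$ and $k$ lies on the cycle of $\sigma$
containing $1$, and set $\varepsilon_k=0$ otherwise.

\begin{theorem}[Cori--Hetyei]
\label{thm:rec}
With $w_k=u^{\kappa(\phi_k(H))-\kappa(H)}v^{\varepsilon_k}$ we have
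$$
R(H;u,v)=\sum_{k=1}^m w_k\,R(\phi_k(H);u,v),
$$
and every $w_k$ belongs to $\{1,u,v,uv\}$.
\end{theorem}
\begin{proof}
Fix $k$ and put $\tau=(1,k)$ and $\tau'=(1,\alpha^{-1}(k))$, where
$(1,1)$ means $\id$. The definition of $\alpha_k$ gives
$\alpha_k=\tau\alpha\tau'$ and
$\ell(\alpha)=\ell(\alpha_k)+\ell(\tau)+\ell(\tau')$.

The permutations with $\beta(1)=k$ are those of the form
$\beta=\tau\gamma$ with $\gamma(1)=1$. For these we have
$\alpha^{-1}\beta=\tau'\alpha_k^{-1}\gamma$. Since $\gamma$ and
$\alpha_k^{-1}\gamma$ both fix $1$, we get
$$
\ell(\beta)=\ell(\gamma)+\ell(\tau)\quad\mbox{and}\quad
d(\alpha,\beta)=d(\alpha_k,\gamma)+\ell(\tau').
$$
Thus $e(\alpha,\beta)=e(\alpha_k,\gamma)$. Every refinement of
$\alpha_k$ fixes $1$, so by Corollary~\ref{cor:excess} the map
$\gamma\mapsto\beta$ is a bijection from the refinements of $\alpha_k$
to the refinements of $\alpha$ with $\beta(1)=k$.

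The cycles of $\sigma_k$ are the orbits of $\langle\sigma,\tau\rangle$.
Together with $\beta(1)=k$ this gives
$$
\kappa(\sigma,\beta)=\kappa(\sigma,\tau,\beta)
=\kappa(\sigma,\tau,\gamma)=\kappa(\sigma_k,\gamma).
$$
Hence the term of $\beta$ in $R(H;u,v)$ is the term of $\gamma$ in
$R(\phi_k(H);u,v)$ times
$$
u^{\kappa(\phi_k(H))-\kappa(H)}\,
v^{\ell(\tau)+z(\sigma_k)-z(\sigma)}=w_k.
$$
Summing over $\gamma$ and $k$ proves the recurrence. Finally,
$$
\kappa(H)=\kappa(\sigma,\tau,\alpha,\tau')
=\kappa(\sigma_k,\alpha_k,\tau'),
$$
so the exponent of $u$ in $w_k$ is $0$ or $1$.
\end{proof}

\end{document}
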